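\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title[Semistability and generic nefness are not open]{Semistability for movable classes and generic nefness are not open conditions: vector bundles on Wehler surfaces}
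\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that slope semistability with respect to a movable curve class need not be an open condition in families. It fails for vector bundles of rank two on a fixed complex K3 surface, and for almost every ray in the boundary of its nef cone. The same families show that generic nefness of vector bundles, a property which involves only integral polarizations, is not an open condition in any dimension $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Slopes and movable classes}
All varieties are defined over $\C$. Let $Y$ be a projective manifold. A real curve class $\gamma$ on $Y$ is {\bf movable} if it has non-negative degree on every effective divisor; on a surface, this means that $\gamma$ is nef. Given a movable class $\gamma\neq 0$, the {\bf slope} of a non-zero torsion free sheaf $E$ is
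\[
\mu_\gamma(E)=\frac{c_1(E)\cdot\gamma}{\rk(E)}.
\]
The sheaf $E$ is {\bf $\gamma$-semistable} (resp. {\bf $\gamma$-stable}) if $\mu_\gamma(F)\leq\mu_\gamma(E)$ (resp. $<$) for all subsheaves $F$ with $0<\rk(F)<\rk(E)$. It is {\bf $\gamma$-unstable} if it is not $\gamma$-semistable.

Nef polarizations appear in the work of Miyaoka \cite{Mi}. Arbitrary movable classes were introduced in this context by Campana and Peternell \cite{CPe}, and they are now a standard tool of birational geometry (see for instance \cite{CPa}). For a single sheaf, much of the classical theory holds on the whole movable cone, boundary included: Harder-Narasimhan filtrations exist, tensor products preserve semistability, and Bogomolov's inequality is valid on surfaces (see \cite{GKP}). This article is concerned with families of sheaves.

\subsection{Wehler surfaces}\label{par:wehler}
A {\bf Wehler surface} is a smooth surface $X$ of degree $(2,2,2)$ in $\bbP^1\times\bbP^1\times\bbP^1$. It is a K3 surface. Let $h_1$, $h_2$, $h_3$ be the classes of the fibers of its three projections onto $\bbP^1$. Throughout the paper we assume that
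\begin{equation}\label{eq:pic}
\Pic(X)=\Z h_1\oplus\Z h_2\oplus\Z h_3,
\end{equation}
which is the case when $X$ is very general. The nef cone of $X$ is then a cone over a disk. Its boundary rays are spanned by $\gamma_\infty=h_1$ and by the classes
\begin{equation}\label{eq:gamma}
\gamma_s=s(s-1)\,h_1+(1-s)\,h_2+s\,h_3,\qquad s\in\R .
\end{equation}
The ray of $\gamma_s$ is rational if and only if $s\in\Q\cup\{\infty\}$.

\subsection{The openness problem}

\subsubsection{Semistability}
For an ample polarization, the semistable members of a flat family form a Zariski open subset of the base (Maruyama \cite{Ma}; see also \cite{HL}, \S 2.3). This is the first step in the construction of moduli spaces. The proof rests on a boundedness lemma of Grothendieck, and it extends to classes in the interior of the movable cone, because such a class dominates a positive multiple of a complete intersection class. We refer to \cite{To} for general boundedness and openness theorems of this type. The argument breaks down on the boundary of the cone.

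\begin{question}\label{q:open}
Is $\gamma$-semistability an open condition in flat families of torsion free sheaves, for every movable class $\gamma\neq0$?
\end{question}

\subsubsection{Nefness}
There is a parallel problem for positivity. A line bundle which is nef on one fiber of a projective family is nef on the very general fiber, and one would like to know whether it is nef over a Zariski open set (see \cite{La}, \S 1.4). Langer proved that this fails in positive characteristic \cite{Lan}. Over $\C$, Lesieutre proved that it fails for $\R$-divisors \cite{Le}; he obtains infinitely many special fibers from the Cremona action on configurations of ten points in the plane. His example is the closest precedent for ours, in which the surface is fixed and only the vector bundle varies.

\subsection{The openness problem on Wehler surfaces}
Our main result answers Question~\ref{q:open} in the negative.

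\begin{theorem}\label{main1}
Let $X$ be a Wehler surface that satisfies \eqref{eq:pic}. Let $s$ be an irrational number whose continued fraction has unbounded partial quotients. There are a smooth connected curve $T$ and a vector bundle $\cV$ of rank $2$ on $X\times T$ whose restrictions $V_t$ to the fibers $X\times\{t\}$ have the following properties.
\begin{enumerate}
\item For $t$ outside a countable subset of $T$, the bundle $V_t$ is $\gamma_s$-stable, and it is stable with respect to every ample class.
\item For infinitely many $t\in T$, the bundle $V_t$ is $\gamma_s$-unstable.
\item The largest $\gamma_s$-slope of a subsheaf of $V_t$ takes infinitely many values as $t$ varies.
\end{enumerate}
In particular, the $\gamma_s$-stable locus and the $\gamma_s$-semistable locus are not open in $T$; they are not even constructible.
\end{theorem}

The assumption on $s$ holds for Lebesgue almost every real number, and for instance for $s=e$. Some assumption is needed: on any surface, openness holds for rational nef classes and for big nef classes (see Proposition~\ref{pro:open}). Assertion (3) shows that there is no finite stratification of $T$ by Harder-Narasimhan type. We know of no earlier counterexample to Question~\ref{q:open}.

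The bundles $V_t$ belong to a moduli space $M$ which is itself a K3 surface. The proof combines Mukai's description of such moduli spaces \cite{Mu} with the action of the three covering involutions of $X$ on $\Pic(X)$ (\cite{We}, \cite{CO}). We also use two classical devices: polarizations close to a fiber class, as in \cite{Fr}, and the families of extensions attached to walls, as in \cite{Qi}. The point is that {\sl a good rational approximation of $s$ produces two curves of $\gamma_s$-unstable bundles in $M$ with a large intersection number}.

\subsection{Generically nef vector bundles}
A vector bundle $E$ on a projective manifold of dimension $n$ is {\bf generically nef} if
\[
c_1(Q)\cdot A_1\cdots A_{n-1}\geq 0
\]
for all torsion free quotients $Q$ of $E$ and all ample divisors $A_1,\ldots,A_{n-1}$. This is the positivity property that occurs in Miyaoka's theorem on cotangent bundles \cite{Mi}. On a curve it coincides with nefness, and it is an open condition. The next statement involves no irrational class.

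\begin{theorem}\label{main2}
For every $n\geq2$, there are a projective manifold $Y$ of dimension $n$, a smooth connected curve $T$, and a vector bundle $\mathcal{E}$ on $Y\times T$ such that the set of points $t\in T$ for which $E_t=\mathcal{E}|_{Y\times\{t\}}$ is not generically nef is countably infinite.
\end{theorem}

The bundles $E_t$ that we construct are not nef. Thus, our results do not decide whether nefness of line bundles is an open condition over $\C$.


\section{The Picard lattice and the three involutions}

In this section we describe $\Pic(X)$ as a lattice of quadratic polynomials. All subsequent computations are made in this model.

\subsection{Intersection form and nef cone}
Forgetting the $j$-th coordinate defines a double cover $X\to\bbP^1\times\bbP^1$; let $\iota_j$ be the covering involution. We need the following facts.

\begin{theorem}[see \cite{We} and \cite{CO}, \S 3.4]\label{thm:wehler}
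Let $X$ be a Wehler surface that satisfies \eqref{eq:pic}.
\begin{enumerate}
\item One has $h_i\cdot h_i=0$, and $h_i\cdot h_j=2$ for $i\neq j$.
\item There is no curve of negative self-intersection on $X$. The ample cone is the positive cone, and every effective class is nef.
\item Each $\iota_j$ is an automorphism of $X$, with $\iota_j^*h_i=h_i$ for $i\neq j$ and $\iota_j^*h_j=-h_j+2\sum_{i\neq j}h_i$.
\end{enumerate}
\end{theorem}

\subsection{Quadratic polynomials}
Let $z$ be an indeterminate. We make the identifications
\[
h_1=1,\qquad h_2=z^2,\qquad h_3=(z-1)^2 .
\]
Then $\Pic(X)$ is the set of polynomials $u=az^2+2bz+c$ with $a,b,c\in\Z$. The intersection form, which will always be written with a dot, is
\[
u\cdot u'=2ac'+2a'c-4bb',\qquad u\cdot u=4(ac-b^2).
\]
A real class is nef if and only if the polynomial is non-negative on $\R$. The class \eqref{eq:gamma} becomes $\gamma_s=(z-s)^2$, and
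\begin{equation}\label{eq:eval}
u\cdot\gamma_s=2u(s),\qquad u\cdot h_1=2a .
\end{equation}
To a point $w=x+iy$ of the upper half-plane we attach the ample class
\[
H_w=(z-w)(z-\overline{w})=\gamma_x+y^2h_1 .
\]

\subsection{The congruence group}
Let $\Gamma(2)\subset\SL_2(\Z)$ be the group of matrices congruent to the identity modulo $2$. It acts by M\"obius transformations on the upper half-plane and on $\R\cup\{\infty\}$.

\begin{lemma}\label{lem:group}
For every $m\in\Gamma(2)$ there is an automorphism $g$ of $X$ that acts trivially on $\Pic(X)/2\Pic(X)$ and satisfies
\[
g^*\gamma_r\in\R_{>0}\,\gamma_{m(r)},\qquad g^*H_w\in\R_{>0}\,H_{m(w)}
\]
for all $r\in\R\cup\{\infty\}$ and all $w$ in the upper half-plane.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:wehler}~(3), the $\iota_j^*$ are trivial modulo $2$, and
\[
\iota_1^*u=(2z-1)^2\,u\Big(\frac{z}{2z-1}\Big),\qquad \iota_2^*u=u(2-z),\qquad \iota_3^*u=u(-z).
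\]
These substitutions preserve non-negativity, and they move the roots of $u$ by the involutions $\sigma_1(z)=z/(2z-1)$, $\sigma_2(z)=2-z$, $\sigma_3(z)=-z$. The transformations $\sigma_2\sigma_3(z)=z+2$ and $\sigma_1\sigma_3(z)=z/(2z+1)$ generate $\Gamma(2)/\{\pm1\}$.
\end{proof}


\section{A moduli space of bundles of rank two}

Let $\cS$ be the set of isomorphism classes of torsion free sheaves $V$ on $X$ with
\[
\rk(V)=2,\qquad c_1(V)=h_2,\qquad c_2(V)=2 .
\]
In this section we show that the $h_1$-stable members of $\cS$ form a K3 surface, and we construct a sequence of rational curves on that surface.

\subsection{Subsheaves of rank one}
Let $V\in\cS$. If $F\subset V$ is a saturated subsheaf of rank $1$, we say that
\[
u=2c_1(F)-h_2
\]
is a {\bf type} of $V$. For a nef class $\gamma\neq0$, the sheaf $V$ is $\gamma$-semistable (resp. $\gamma$-stable) if and only if $u\cdot\gamma\leq0$ (resp. $<0$) for all its types $u$. For $u\in h_2+2\Pic(X)$, we denote by $L_u$ the line bundle of class $(h_2+u)/2$.

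\begin{lemma}\label{lem:type}
Let $u$ be a type of a sheaf $V\in\cS$.
\begin{enumerate}
\item Either $u\cdot u\geq0$, or $u\cdot u=-8$ and there is an exact sequence
\begin{equation}\label{eq:ext}
0\to L_u\to V\to L_{-u}\to0 .
\end{equation}
\item The number $u\cdot h_1$ is not zero, and $u\cdot H_w$ has the same sign as $u\cdot h_1$ whenever ${\rm Im}(w)>\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F=L_u\otimes I$ and $V/F=L_{-u}\otimes I'$ for two ideal sheaves of finite colength. Let $\ell$ be the sum of the colengths. Then $2=c_2(V)=\ell-(u\cdot u)/4$, so that $u\cdot u=4\ell-8$. On the other hand, $u=h_2+2d$ for some $d\in\Pic(X)$. All intersection numbers on $X$ are even, hence $u\cdot u=4h_2\cdot d+4d\cdot d$ is divisible by $8$. This proves (1).

The leading coefficient $a$ of $u$ is odd, so $u\cdot h_1=2a\neq0$. Write $u=a(z-x_0)^2+(u\cdot u)/(4a)$ with $x_0\in\R$. For $w=x+iy$, Equation~\eqref{eq:eval} gives
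\[
u\cdot H_w=2a\Big((x-x_0)^2+y^2+\frac{u\cdot u}{4a^2}\Big).
\]
The last term in the parenthesis is at least $-2$, and (2) follows.
\end{proof}

Thus, if ${\rm Im}(w)>\sqrt2$, each member of $\cS$ is either stable for both $h_1$ and $H_w$, or unstable for both.

\subsection{Pencils of extensions}
Define
\[
\cR=\{u\in h_2+2\Pic(X)\;\vert\; u\cdot u=-8\}.
\]
Let $u\in\cR$. By Theorem~\ref{thm:wehler}~(2), neither $u$ nor $-u$ is effective. Since $\chi(\cO_X(u))=-2$, the space $\Ext^1(L_{-u},L_u)=H^1(X,\cO_X(u))$ has dimension $2$. The non-split extensions \eqref{eq:ext} are therefore parametrized by a projective line $P_u$. They belong to $\cS$, and they fit into a universal extension
\begin{equation}\label{eq:univ}
0\to L_u\boxtimes\cO(1)\to\cV_u\to L_{-u}\boxtimes\cO\to0
\end{equation}
on $X\times P_u$. For each of them $\Hom(L_u,V)=\C$, because $-u$ is not effective. Hence $V$ determines its extension class up to a scalar: {\sl distinct points of $P_u$ give non-isomorphic bundles}.

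For $k\in\Z$, put
\[
u_k=2-(z-2k)^2=h_2+2(-z^2+2kz+1-2k^2).
\]
Then $u_k\in\cR$ and $u_k\cdot h_1=-2$.

\begin{lemma}\label{lem:pencil}
Every bundle $V$ of the pencil $P_{u_k}$ is $h_1$-stable. It is $\gamma_r$-unstable for all real numbers $r$ with $\vert r-2k\vert\leq1$.
\end{lemma}

\begin{proof}
The second assertion follows from $u_k\cdot\gamma_r=2u_k(r)>0$.

Assume that $V$ is not $h_1$-stable. Then $V$ has a type $u$ with $u\cdot h_1\geq2$. Since $V$ is locally free, the corresponding saturated subsheaf is the line bundle $L_u$. There is no non-zero map $L_u\to L_{u_k}$, because $(u_k-u)\cdot h_1<0$. So the composition $L_u\to V\to L_{-u_k}$ is not zero, and the class $D=-(u_k+u)/2$ is effective or zero. Since
\[
0\leq D\cdot h_1=1-(u\cdot h_1)/2\leq0,
\]
$D$ is a non-negative polynomial of degree at most $1$. Hence $D=jh_1$ for some integer $j\geq0$. Now $u=-u_k-2jh_1$ gives $u\cdot u=-8-8j$, and Lemma~\ref{lem:type} forces $j=0$. Thus $L_u\to L_{-u_k}$ is an isomorphism and the extension splits, a contradiction.
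\end{proof}

\subsection{The surface $M$}

\subsubsection{Mukai's theorem}
The {\bf Mukai vector} of a sheaf $E$ on $X$ is $v(E)=\ch(E)\sqrt{\td(X)}$. The Mukai pairing on $H^*(X,\Q)$ is $\langle x,y\rangle=-\int_X x^\vee y$, where $x\mapsto x^\vee$ changes the sign of the component of degree $2$. It satisfies $\langle v(E),v(F)\rangle=-\chi(E,F)$.

\begin{theorem}[\cite{Mu}, Theorems 1.4 and 1.5]\label{thm:mukai}
Let $A$ be an ample divisor on a K3 surface $X$, and let $v$ be a primitive isotropic Mukai vector of positive rank. Assume that the moduli space $M_A(v)$ of Gieseker stable sheaves with Mukai vector $v$ is non-empty and compact. Then $M_A(v)$ is a K3 surface, and there is an isometry
\[
\theta\colon v^\perp/\Q v\to H^2(M_A(v),\Q)
\]
with the following property. If $\cV$ is a family of such sheaves parametrized by a smooth projective curve $C$, with classifying map $\kappa\colon C\to M_A(v)$, then
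\[
\int_C\kappa^*\theta(x)=\int_{X\times C}x^\vee\,\ch(\cV)\sqrt{\td(X)}\qquad\text{for all } x\in v^\perp .
\]
\end{theorem}

Mukai defines $\theta$ by means of a quasi-universal family. The pull-back of that family to $X\times C$ is the tensor product of $\cV$ with a vector bundle on $C$, and this gives the last formula, because $x$ is orthogonal to $v$.

The members of $\cS$ have Mukai vector $v=(2,h_2,0)$, which is primitive and isotropic. Take $A=H_{2i}=h_2+4h_1$. By Lemma~\ref{lem:type}, slope semistability and slope stability with respect to $A$ coincide on $\cS$; hence they coincide with Gieseker semistability and Gieseker stability. So
\[
M=M_A(v)
\]
is projective, and its points are the $h_1$-stable members of $\cS$. It is not empty, by Lemma~\ref{lem:pencil}. Therefore $M$ is a K3 surface.

All sheaves $V\in M$ are locally free. Indeed, the double dual $W$ of $V$ is $A$-stable, hence simple, so that $8-4c_2(W)=\chi(W,W)\leq2$. This gives $c_2(W)\geq2$, and $W=V$.

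\subsubsection{The very general bundle}
For $u\in\cR$, the $A$-stable bundles form an open subset of $P_u$, which maps injectively to $M$. When this subset is not empty, the closure of its image is an irreducible curve $Z_u\subset M$. Let $\cZ$ be the countable set of curves obtained in this way.

\begin{lemma}\label{lem:general}
Let $V\in M$, and let $\gamma$ be an ample class or a class $\gamma_s$ with $s$ irrational. If $u$ is a type of $V$ with $u\cdot\gamma\geq0$, then $u\in\cR$ and $V\in Z_u$. In particular, if $V$ lies on no curve of $\cZ$, it is stable with respect to all these classes $\gamma$.
\end{lemma}

\begin{proof}
We have $u\cdot h_1<0$. If $u\cdot u\geq0$, then $-u$ is a non-zero integral nef class, and the Hodge index theorem gives $-u\cdot\gamma>0$, contrary to the assumption. By Lemma~\ref{lem:type}, $u$ is in $\cR$ and $V$ is an extension \eqref{eq:ext}. This extension does not split, because $V$ is $A$-stable.
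\end{proof}

\subsubsection{Intersection numbers}
By Lemma~\ref{lem:pencil}, the whole pencil $P_{u_k}$ maps to $M$. We denote its image by $C_k=Z_{u_k}$. The computation of its class is standard (compare \cite{OY}).

\begin{lemma}\label{lem:inter}
For all integers $k$ and $l$, one has $C_k\cdot C_l=2(k-l)^2-2$.
\end{lemma}

\begin{proof}
Put $x_k=v(L_{u_k})$. For $V$ in $P_{u_k}$,
\[
\chi(L_{u_k},V)=\chi(\cO_X)+\chi(\cO_X(-u_k))=0,
\]
so $x_k\in v^\perp$. Let $\eta$ be the class of a point of $P_{u_k}$. By \eqref{eq:univ},
\[
\ch(\cV_{u_k})\sqrt{\td(X)}=v+x_k\,\eta .
\]
The map $P_{u_k}\to C_k$ is bijective, hence of degree $1$. Theorem~\ref{thm:mukai} gives $\theta(x)\cdot C_k=-\langle x,x_k\rangle$ for all $x\in v^\perp$, which means that the class of $C_k$ is $-\theta(x_k)$. Consequently,
\[
C_k\cdot C_l=\langle x_k,x_l\rangle=-\chi(\cO_X(d))=-2-\frac{d\cdot d}{2},
\]
where $d=(u_l-u_k)/2=2(l-k)z-2(l^2-k^2)$. Since $d\cdot d=-4(l-k)^2$, the lemma is proved.
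\end{proof}


\section{The unstable locus}

We now prove Theorem~\ref{main1}. It is deduced from a statement on the surface $M$.

\subsection{Statement}
An irreducible curve of $M$ will be called {\bf $\gamma$-unstable} if all its points are $\gamma$-unstable bundles.

\begin{theorem}\label{thm:curves}
Let $s$ be an irrational number. Let $p$ and $q$ be coprime integers, with $q$ even and non-zero, and assume that the number
\[
\delta=\frac{1}{\vert q(qs-p)\vert}
\]
is larger than $4$. Then $M$ contains two $\gamma_s$-unstable curves whose intersection number is at least $(\delta-2)^2/2-2$.
\end{theorem}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
{\sl Step 1: a second moduli space.} Since $p$ is odd and $q$ is even, there is a matrix $m\in\Gamma(2)$ with first column $(p,q)$. Put
\[
r=m^{-1}(\infty),\qquad r'=m^{-1}(s).
\]
These are real numbers, and $r'-r=1/(q(p-qs))$, so that $\vert r-r'\vert=\delta$. The highest point of the hyperbolic geodesic that joins $r$ to $r'$ is $w=(r+r'+i\delta)/2$, and ${\rm Im}(w)>2$. Its image $m(w)$ lies on the geodesic from $\infty$ to $s$; write $m(w)=s+iy$.

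Let $g$ be the automorphism associated with $m$ in Lemma~\ref{lem:group}. Up to positive factors, $g^*$ maps the classes $\gamma_r$, $\gamma_{r'}$ and $H_w$ respectively to
\[
h_1,\qquad\gamma_s,\qquad H:=\gamma_s+y^2h_1 .
\]
Since $g^*$ is trivial modulo $2$, we can define
\[
V^g=g^*V\otimes\cO_X\big((h_2-g^*h_2)/2\big).
\]
The map $V\mapsto V^g$ is a permutation of $\cS$, and $V^g$ is $g^*\gamma$-stable (resp. unstable) if and only if $V$ is $\gamma$-stable (resp. unstable). It induces an isomorphism from $M$ onto the moduli space
\[
M'=M_{g^*A}(v).
\]
By Lemma~\ref{lem:type}, a member of $\cS$ which is not in $M$ is $H_w$-unstable. Hence
\begin{equation}\label{eq:notin}
\text{a member of $\cS$ which is not in $M'$ is $H$-unstable.}
\end{equation}

{\sl Step 2: two curves in $M'$.} Choose integers $k$ and $l$ with $\vert r-2k\vert\leq1$ and $\vert r'-2l\vert\leq1$; then $\vert k-l\vert\geq(\delta-2)/2$. Let $D$ and $D'$ be the images of $C_k$ and $C_l$ under $V\mapsto V^g$. Lemmas~\ref{lem:pencil} and~\ref{lem:inter} show that
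\begin{itemize}
\item all bundles in $D$ are $h_1$-unstable;
\item all bundles in $D'$ are $\gamma_s$-unstable;
\item $D\cdot D'\geq(\delta-2)^2/2-2$.
\end{itemize}

{\sl Step 3: back to $M$.} Stability with respect to an ample divisor is an open condition. So the sheaves of $\cS$ that are stable for both $A$ and $g^*A$ form open subsets $U\subset M$ and $U'\subset M'$. These subsets are not empty, by Lemma~\ref{lem:general}. They are coarse moduli spaces for the same functor, so the rule $V\mapsto V$ defines an isomorphism $U\to U'$. A birational map between K3 surfaces is an isomorphism. We obtain in this way an isomorphism
\[
\varphi\colon M\to M'
\]
such that $\varphi(V)=V$ for all $V\in U$. It need not coincide with $V\mapsto V^g$.

We claim that the curves $\varphi^{-1}(D)$ and $\varphi^{-1}(D')$ are $\gamma_s$-unstable. Let $V$ be a point of one of them.

If $V\in U$, then $V=\varphi(V)$ lies on $D\cup D'$. Being $h_1$-stable, it does not lie on $D$. So it lies on $D'$, and it is $\gamma_s$-unstable.

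If $V\notin U$, then the sheaf $V$ is not in $M'$. By \eqref{eq:notin}, it has a type $u$ with $u\cdot H>0$. Since $V\in M$, we also have $u\cdot h_1<0$. Hence
\[
u\cdot\gamma_s=u\cdot H-y^2\,u\cdot h_1>0,
\]
and $V$ is again $\gamma_s$-unstable.

This proves the claim. As $\varphi$ preserves intersection numbers, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Since the partial quotients of $s$ are unbounded, there is a sequence of primitive vectors $(p,q)\in\Z^2$ with $q\neq0$ and $q(qs-p)\to0$. We may assume that these vectors are all congruent modulo $2$. A permutation of the three factors of $(\bbP^1)^3$ changes the parameter $s$ by an element of $\GL_2(\Z)$ that permutes $0$, $1$ and $\infty$. Such a change, applied both to $s$ and to the vectors $(p,q)$, multiplies $q$ and $qs-p$ by bounded factors. Moreover, these changes permute transitively the three non-zero vectors of $(\Z/2\Z)^2$. So, after renumbering the factors, we may assume that all the $q$ are even.

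By Theorem~\ref{thm:curves}, the intersection numbers of pairs of $\gamma_s$-unstable curves of $M$ are unbounded. Hence there are infinitely many $\gamma_s$-unstable curves. By Lemma~\ref{lem:general}, each of them is covered by the countably many curves of $\cZ$, so it belongs to $\cZ$.

The points of $M$ that lie on two distinct curves of $\cZ$ form a countable set. Let $B\subset M$ be a very general hyperplane section. It is smooth and connected, it avoids this countable set, and it is not in $\cZ$. It meets each curve of $\cZ$ in a non-empty finite set, and these finite sets are pairwise disjoint. Thus $B$ contains infinitely many $\gamma_s$-unstable bundles, while only countably many points of $B$ lie on a curve of $\cZ$.

By construction, $M$ is the quotient of an open subset $R$ of a Quot scheme, and $X\times R$ carries a flat family of sheaves whose classifying map is the quotient map (see \cite{HL}, \S 4.3). Let $T$ be the normalization of an irreducible curve of $R$ that dominates $B$, and let $\cV$ be the pull-back of this family to $X\times T$. It is locally free, because all the $V_t$ are. The map $T\to B$ has finite fibers, and its image has finite complement. This gives Assertion (2), and Assertion (1) follows from Lemma~\ref{lem:general}.

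Assume that $V_t$ is $\gamma_s$-unstable, and let $u$ be the type of its maximal destabilizing subsheaf. The slope of this subsheaf is
\[
(h_2+u)\cdot\gamma_s/2=s^2+u(s).
\]
By Lemma~\ref{lem:general}, $V_t$ lies in the finite set $B\cap Z_u$. Hence infinitely many polynomials $u$ occur as $t$ varies. The number $s$ is neither rational nor quadratic, because quadratic irrationals have eventually periodic continued fractions. So the values $u(s)$ are pairwise distinct, and Assertion (3) is proved.
\end{proof}

\subsection{Complement}
The following proposition is not used in the proofs of the main theorems. It is an application of Bogomolov's inequality along familiar lines, and we include it to show that, on a surface, a counterexample to Question~\ref{q:open} requires an irrational isotropic ray.

\begin{proposition}\label{pro:open}
Let $Y$ be a smooth projective surface and let $\gamma\neq0$ be a nef class. Assume that $\gamma\cdot\gamma>0$ or that $\gamma$ is rational. Then $\gamma$-semistability is an open condition in every flat family $(E_t)_{t\in T}$ of torsion free sheaves on $Y$, with $T$ of finite type.
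\end{proposition}

\begin{proof}
We may assume that $T$ is connected. Fix an ample divisor $A$. Below, ``bounded'' means bounded independently of $t$. All the $E_t$ embed in a fixed direct sum of line bundles, so the degrees of their subsheaves with respect to $A$ and to $\gamma$ are bounded from above.

Let $E=E_t$ be $\gamma$-unstable, of rank $r$, and let $0=F_0\subset\cdots\subset F_k=E$ be its Harder-Narasimhan filtration (\cite{GKP}, \S 2). Let $r_i$ be the rank of $G_i=F_i/F_{i-1}$, and put
\[
\nu_i=\frac{c_1(G_i)}{r_i}-\frac{c_1(E)}{r},\qquad \xi_j=\sum_{i\leq j}r_i\nu_i .
\]
Then $\xi_k=0$. For $0<j<k$, the number $\xi_j\cdot\gamma$ is positive and bounded, and $\xi_j\cdot A$ is bounded from above. In particular, the $\nu_i\cdot\gamma$ are bounded. Bogomolov's inequality $2r_i\ch_2(G_i)\leq c_1(G_i)^2$ holds for sheaves which are semistable with respect to a non-zero nef class (\cite{GKP}, \S 5). Summing over $i$, we get
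\begin{equation}\label{eq:bogo}
\sum_i r_i\,\nu_i\cdot\nu_i\geq2\ch_2(E)-c_1(E)^2/r,
\end{equation}
and the right hand side does not depend on $t$.

We claim that $\xi_1\cdot A$ is bounded from below. If $\gamma\cdot\gamma>0$, the intersection form is negative definite on $\gamma^\perp$, and \eqref{eq:bogo} shows that the classes $\nu_i$ are bounded. Otherwise, we may assume that $\gamma$ is integral and isotropic. Write $A=\alpha\gamma+\beta\gamma'$ with $\gamma'\cdot\gamma'=0$, $\gamma\cdot\gamma'=1$ and $\alpha,\beta>0$. By the Hodge index theorem and summation by parts,
\[
\sum_i r_i\,\nu_i\cdot\nu_i\leq2\sum_i r_i(\nu_i\cdot\gamma)(\nu_i\cdot\gamma')
=2\sum_{j<k}(\xi_j\cdot\gamma')\,\big((\nu_j-\nu_{j+1})\cdot\gamma\big).
\]
The numbers $\xi_j\cdot\gamma'$ are bounded from above. The numbers $(\nu_j-\nu_{j+1})\cdot\gamma$ are bounded, and they are at least $1/r^2$ because $\gamma$ is integral. By \eqref{eq:bogo}, each $\xi_j\cdot\gamma'$ is bounded from below, and the claim follows.

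Thus the torsion free quotients $E_t/F_1$ have $A$-slopes bounded from above. By Grothendieck's lemma (\cite{HL}, Lemma 1.7.9), they lie in finitely many connected components of the relative Quot scheme. These components are projective over $T$, and the rank and the $\gamma$-degree of the quotient are constant on each of them. The union of their images in $T$ is closed, and it is the set of $\gamma$-unstable members.
\end{proof}


\section{Generically nef vector bundles}

\subsection{Proof of Theorem~\ref{main2}}
Let $s$, $T$ and $\cV$ be as in Theorem~\ref{main1}, and put $W_t=V_t^\vee\otimes V_t$. Note that $c_1(W_t)=0$.

\subsubsection{Surfaces}
For $t$ outside a countable set, $V_t$ is stable with respect to all ample classes. Then $W_t$ is semistable with respect to all ample divisors (\cite{HL}, Theorem 3.1.4). Since it has degree $0$, it is generically nef.

For infinitely many $t$, the bundle $V_t$ is $\gamma_s$-unstable. By Lemmas~\ref{lem:general} and~\ref{lem:type}, it is then an extension \eqref{eq:ext} with $u\cdot\gamma_s>0$. The line bundle $L_u^{-1}\otimes L_{-u}=\cO_X(-u)$ is a quotient of $W_t$. Since $\gamma_s$ is a limit of rational ample classes, there is an ample divisor $A_t$ with $-u\cdot A_t<0$. So $W_t$ is not generically nef. This proves the theorem for $n=2$.

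\subsubsection{Higher dimension}
For $n\geq3$, take $Y=X\times\bbP^{n-2}$, and let $E_t$ be the pull-back of $W_t$. Denote by $\lambda$ the hyperplane class of $\bbP^{n-2}$.

Assume that $W_t$ is generically nef. Let $Q$ be a torsion free quotient of $E_t$, and write $c_1(Q)=d+j\lambda$ with $d\in\Pic(X)$ and $j\in\Z$. Restricting $Q$ to a general fiber $X\times\{y\}$, we see that $d$ has non-negative degree on all ample classes of $X$; by Theorem~\ref{thm:wehler}~(2), $d$ is nef. The restriction of $Q$ to a general fiber $\{x\}\times\bbP^{n-2}$ is a quotient of a trivial bundle, so $j\geq0$. Hence $c_1(Q)$ is nef, and $E_t$ is generically nef.

If $V_t$ is $\gamma_s$-unstable, the pull-back of $\cO_X(-u)$ is a quotient of $E_t$. The intersection number
\[
-u\cdot(A_t+\varepsilon\lambda)\cdot(\lambda+\varepsilon A_t)^{n-2}
\]
tends to $-u\cdot A_t<0$ as $\varepsilon\to0$. Taking for $\varepsilon$ a small positive rational number, we conclude that $E_t$ is not generically nef. Theorem~\ref{main2} is proved. \qed

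\subsection{A question}
Theorem~\ref{main1} and Proposition~\ref{pro:open} decide openness for every nef ray of $X$, except for the rays $\R_{>0}\gamma_s$ where $s$ is an irrational number with bounded partial quotients. For such a number, the intersection numbers provided by Theorem~\ref{thm:curves} stay bounded, and our argument gives no information.

\begin{question}
Is there an irrational number $s$ for which $\gamma_s$-semistability is an open condition in all flat families of torsion free sheaves on $X$?
\end{question}


\end{document}
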